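\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Ti}{\mathcal{T}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}

\title{Sharp SBV regularity for Hamilton-Jacobi equations in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider viscosity solutions of
$$
\partial_t u+H(t,x,D_xu)=0\qquad\textrm{in }\Omega\subset\R\times\R^n ,
$$
with $H$ locally uniformly convex in the last variable. The Hamiltonian is either independent of $(t,x)$, with no smoothness required, or of class $C^{1,1}$ in $(x,p)$. We show that $D_xu\in SBV_{loc}(\Omega)$ and that the absolutely continuous part of its derivative is locally in weak $L^2$. At a fixed time, the Hessian has no Cantor part outside a countable set of times, and for $1<q<2$ its absolutely continuous part is in $L^q_{loc}$ outside a set of times of zero $(q-1)$-capacity. These statements are optimal. We also show that $SBV$ regularity can fail on a set of times of positive measure if $C^{1,1}$ is replaced by $C^{1,\alpha}$, for any $\alpha<1$, even for semiconcave solutions.
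\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the second derivatives of locally Lipschitz viscosity solutions of
\begin{equation}\label{e:HJ}
\partial_tu+H(t,x,D_xu)=0\qquad\textrm{in an open set }\Omega\subset\R\times\R^n .
\end{equation}
The Hamiltonian is continuous on $\Omega\times\R^n$ and locally uniformly convex:
\begin{itemize}
\item[(C)] for every compact $Q\subset\Omega$ and every $R>0$ there is $\theta>0$ such that $p\mapsto H(t,x,p)-\frac\theta2|p|^2$ is convex on $B_R(0)$ for all $(t,x)\in Q$.
\end{itemize}
In addition we make \emph{one} of the following two assumptions:
\begin{itemize}
\item[(H1)] $H$ depends only on $p$;
\item[(H2)] $H(t,\cdot,\cdot)$ is locally of class $C^{1,1}$, with bounds that are locally uniform in $t$.
\end{itemize}
No differentiability is required in (H1). It covers, for example, $\sum_i|p_i|^\gamma$ with $1<\gamma<2$, and any maximum of finitely many uniformly convex Hamiltonians.

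Write $u_t:=u(t,\cdot)$, and $Q_t:=\{x:(t,x)\in Q\}$ for $Q\subset\Omega$. Under these assumptions $u_t$ is locally semiconcave, so its Hessian is a measure. It splits as
$$
D^2u_t=\nabla^2u_t\,\Leb^n+D^2_ju_t+D^2_cu_t
$$
into an absolutely continuous part, a jump part and a Cantor part, and $Du_t$ belongs to $SBV_{loc}$ when the last one vanishes. Bianchini, De Lellis and Robyr \cite{bdr} proved that this happens for all but countably many $t$, provided
\begin{equation}\label{e:bdr}
H=H(p)\in C^2(\R^n)\qquad\mbox{and}\qquad c^{-1}Id\le D^2H\le c\,Id .
\end{equation}
(In that setting the local Lipschitz continuity of $u$ is automatic, see \cite[Proposition 3.5]{bdr}.)

Their theorem says that, away from the jumps, the Hessian does not concentrate on null sets. It gives no bound for the concentration on sets of small measure, and thus no integrability of $\nabla^2u_t$ beyond $L^1$. We prove the optimal bound of this kind. Countability then appears as the endpoint $q=1$ of a scale of statements on the sets
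\begin{gather*}
S:=\{t:Du_t\notin SBV_{loc}(\Omega_t)\},\\
S_q:=\{t:\nabla^2u_t\notin L^q_{loc}(\Omega_t)\},\qquad
S^w_q:=\{t:\nabla^2u_t\notin L^{q,\infty}_{loc}(\Omega_t)\}.
\end{gather*}
Here $L^{q,\infty}$ is weak $L^q$. Below, $\Capa_\alpha$ is the capacity on $\R$ associated with the kernel $|t|^{-\alpha}$.

\begin{teo}\label{t:main}
Let $u$ be a locally Lipschitz viscosity solution of \eqref{e:HJ}. Assume {\rm (C)} and either {\rm (H1)} or {\rm (H2)}. For every compact $Q\subset\Omega$ there are $K,h_0>0$ and a finite positive measure $\nu$ on $\R$ such that
\begin{equation}\label{e:main}
|D^2_cu_t|(Q_t)+\int_{Q_t\cap\{|\nabla^2u_t|>K/h\}}|\nabla^2u_t|\,dx\;\le\;\nu([t,t+h[)
\end{equation}
for every $t$ and every $h\in\,]0,h_0]$. Moreover:
\begin{itemize}
\item[(i)] $S$ is at most countable;
\item[(ii)] $\Capa_{q-1}(S_q)=0$ for $1<q<2$;
\item[(iii)] $\Ha^{q-1}(S^w_q)=0$ for $1<q\le2$;
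\item[(iv)] $D_xu\in SBV_{loc}(\Omega)$, and the absolutely continuous part of its space-time derivative is in $L^{2,\infty}_{loc}(\Omega)$. The same holds for $\partial_tu$ if $H$ is locally Lipschitz, which is always the case under {\rm (H1)}.
\end{itemize}
\end{teo}

\begin{cor}\label{c:stat}
Let $H=H(x,p)$ satisfy {\rm (C)} and either {\rm (H1)} or {\rm (H2)}. If $u$ is a locally Lipschitz viscosity solution of $H(x,Du)=0$ in an open subset of $\R^n$, then $Du\in SBV_{loc}$ and $\nabla^2u\in L^{2,\infty}_{loc}$.
\end{cor}

This applies to the distance from an arbitrary closed set, on the complement of that set. The solution $-\sqrt{x_1^2+x_2^2}$ of $|Du|^2=1$ shows that $L^{2,\infty}$ cannot be replaced by $L^2$.

The next theorem is a converse to Theorem \ref{t:main}. Already for the simplest equation, \eqref{e:main} can hold with equality and with a prescribed measure $\nu$. Adding dummy variables gives examples in every dimension.

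\begin{teo}\label{t:converse}
For every finite positive measure $\nu$ with compact support in $]0,\infty[$ there is a Lipschitz viscosity solution of $\partial_tu+\frac12(\partial_xu)^2=0$ in $]0,\infty[\times\R$ such that
\begin{equation}\label{e:equality}
|D^2_cu_t|(\R)+\int_{\{|\nabla^2u_t|>1/h\}}|\nabla^2u_t|\,dx\;=\;\nu([t,t+h[)\qquad\mbox{for all }t,h>0 .
\end{equation}
For this equation, and for $q$ as in Theorem \ref{t:main}, a set $N\subset[1,2]$ is contained in the set $S$ (resp.\ $S_q$, $S_q^w$) of some solution if and only if it is at most countable (resp.\ $\Capa_{q-1}(N)=0$, $\Ha^{q-1}(N)=0$). There is also a solution with $[1,2]\subset S_2$.
\end{teo}

Our last result concerns the hypotheses. One might expect Theorem \ref{t:main} to hold whenever $H$ is uniformly convex and its dependence on $x$ is mild enough to make solutions semiconcave. This would unify (H1) and (H2), but it is false.

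\begin{teo}\label{t:hyp}
{\rm (a)} Let $H:\R^n\to\R$ be convex. If {\rm (C)} fails, there is a Lipschitz viscosity solution in $]0,1[\times\R^n$ with $Du_t\notin BV_{loc}$ for every $t\in\,]0,1[$.

{\rm (b)} Let $1<\gamma<2$ and let $m$ be an integer with $2\le m<\gamma/(\gamma-1)$. There are $f\in C^m(\R^2)$, constant outside a compact set, and a Lipschitz viscosity solution of
\begin{equation}\label{e:counter}
\partial_tu+\frac1\gamma|\partial_xu|^\gamma+\frac12|\partial_yu|^2=f(t,x)\qquad\textrm{in }]0,3[\times\R^2
\end{equation}
such that every $u_t$ is locally semiconcave and $D^2_cu_t\ne0$ on a set of times of positive measure. In particular $\partial_yu\notin SBV_{loc}(]0,3[\times\R^2)$.
\end{teo}

Thus a convex Hamiltonian $H(p)$ has the $SBV$ regularizing property if and only if it satisfies (C), and in (H2) the class $C^{1,1}$ cannot be replaced by any $C^{1,\alpha}$ with $\alpha<1$. We do not know whether the bound on $D^2_{xx}H$ in (H2) can be relaxed to a lower bound.

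The first $SBV$ theorem of this type is due to Ambrosio and De Lellis \cite{adl}, for $n=1$. For later one-dimensional results see \cite{robyr,marconi,acm}; the last of these allows $C^{1,1}$ fluxes and Lipschitz sources. Still in one space dimension, Bianchini and Caravenna \cite{bc} obtained by front tracking a decay estimate for the continuous part of the waves of genuinely nonlinear systems, which is of the same nature as \eqref{e:main}. In higher dimension, Bianchini and Tonon extended \cite{bdr} to uniformly convex Hamiltonians $H(t,x,p)$ of class $C^3$ in \cite{bt1}. In \cite{bt2} they studied the divergence of $DH(D_xu)$ for smooth degenerate convex $H$. To our knowledge, for $n\ge2$ the estimate \eqref{e:main} and the higher integrability are new even under \eqref{e:bdr}, and (i) is new under each of (H1) and (H2).

We take from \cite{adl,bdr} the idea of detecting the Cantor part through a monotone function of time. There, the function is the measure of the set of initial points of the characteristics that have not yet entered a shock, and the estimates use both bounds on $D^2H$. Under (H1) characteristics may branch, and we use a different function: the Monge-Amp\`ere mass that $\frac12|x|^2-\frac t{2K}u_t$ gives to its set of differentiability points. Its decrease between $t$ and $t+h$ controls the points where $u_t$ cannot be touched from below by a paraboloid of opening $K/h$. The link between such paraboloids and the lifetime of characteristics is well known; see \cite{cchw} for a recent study.

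\section{Preliminaries: convex functions and capacities}

We write $|E|$ for the Lebesgue measure of $E$. Matrices carry the operator norm.

\subsection{The Monge-Amp\`ere measure}\label{ss:MA}
If $\varphi:\R^n\to\R$ is convex, with subdifferential $\partial\varphi$, then $E\mapsto|\partial\varphi(E)|$ is a Radon measure, called the Monge-Amp\`ere measure of $\varphi$. It equals $\det D^2\varphi\,\Leb^n$ when $\varphi\in C^2$, and it is weakly$^*$ continuous under locally uniform convergence of $\varphi$ (see \cite[Chapter 1]{gut}). If $\varphi-\frac14|x|^2$ is convex, then
\begin{equation}\label{e:expand}
|x-x'|\le2|z-z'|\qquad\mbox{for }z\in\partial\varphi(x),\ z'\in\partial\varphi(x').
\end{equation}
In this case $(\partial\varphi)^{-1}$ is a Lipschitz map on $\R^n$, so $\partial\varphi$ maps Borel sets to Borel sets.

\subsection{BV and SBV functions}\label{ss:BV}
We use two properties of the Cantor part of a $BV$ function on an open subset of $\R^d$. First, it vanishes on sets that are $\sigma$-finite for $\Ha^{d-1}$ \cite[Section 3.9]{afp}. Second, the Cantor part of the derivative in a direction $e$, and its total variation, are obtained by integrating those of the restrictions to the lines parallel to $e$; the same holds for the absolutely continuous part \cite[Theorems 3.107 and 3.108]{afp}. We call this the slicing theorem.

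If $v$ is semiconcave, the set where it is not differentiable is countably $\Ha^{n-1}$-rectifiable \cite{aa}. Hence $D^2_cv$ is concentrated on the set of differentiability points. By Alexandrov's theorem, at a.e.\ $x$ the function $v$ has a second order Taylor expansion with Hessian $\nabla^2v(x)$.

\subsection{Capacities}\label{ss:cap}
Let $0<\alpha<1$. For an open set $O\subset\R$, $1/\Capa_\alpha(O)$ is the infimum of
$$
I_\alpha(\lambda):=\iint|t-\tau|^{-\alpha}\,d\lambda(t)\,d\lambda(\tau)
$$
over the probability measures $\lambda$ concentrated on $O$. The capacity of an arbitrary set is the infimum of the capacities of the open sets containing it. It is countably subadditive. For every finite positive measure $\nu$ on $\R$ one has
\begin{gather}
\Capa_\alpha\Big(\Big\{t:\int|t-\tau|^{-\alpha}d\nu(\tau)=\infty\Big\}\Big)=0,\label{e:polar}\\
\Ha^\alpha\Big(\Big\{t:\limsup_{h\downarrow0}h^{-\alpha}\nu([t-h,t+h])=\infty\Big\}\Big)=0,\label{e:density}
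\end{gather}
and \eqref{e:density} holds also for $\alpha=1$. See \cite[Chapters II and III]{landkof} and \cite[Theorem 2.56]{afp}.

\section{Hamilton-Jacobi equations}

We will reduce Theorem \ref{t:main} to a Cauchy problem on $[0,T]\times\R^n$ with a Lipschitz datum $g$. The Hamiltonian will be continuous, $H-\frac\theta2|p|^2$ will be convex in $p\in\R^n$ for a fixed $\theta>0$, and one of the following will hold.
\begin{itemize}
\item[{\bf A1:}] $H$ depends only on $p$.
\item[{\bf A2:}] $D_{x,p}H$ is globally Lipschitz in $(x,p)$, uniformly in $t$, and $H(t,x,0)$, $D_pH(t,x,0)$ and $D_xH(t,x,p)$ are bounded.
\end{itemize}
Let $L(t,x,v)$ be the Legendre transform of $H$ in $p$. Under A1, $L$ is superlinear and $DL$ is $\theta^{-1}$-Lipschitz. Under A2, $D_vL$ is the inverse of $D_pH$ and $D_xL=-D_xH(t,x,D_vL)$, so $D_{x,v}L$ is Lipschitz in $(x,v)$, uniformly in $t$.

We recall some classical facts (see \cite{cs}). The Lipschitz viscosity solution with $u_0=g$ is
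\begin{equation}\label{e:value}
u(t,x)=\min\Big\{g(\xi(0))+\int_0^tL(\tau,\xi,\dot\xi)\,d\tau\;:\;\xi(t)=x\Big\},
\end{equation}
and the restriction of a minimizer to $[0,s]$ is again a minimizer. Under A1 it suffices to consider affine curves, which gives the Hopf-Lax formula
\begin{equation}\label{e:HL}
u(t,x)=\min_y\Big\{g(y)+tL\Big(\frac{x-y}t\Big)\Big\}.
\end{equation}
A \emph{characteristic} is a minimizer in \eqref{e:value}, required to be affine under A1. Its \emph{momentum} is $p(\tau):=D_vL(\tau,\xi(\tau),\dot\xi(\tau))$. Under A1 the momentum is constant. Under A2 we have $|p(0)|\le{\rm Lip}(g)$, and the Euler-Lagrange equation $\dot p=D_xL$ gives
\begin{equation}\label{e:ham}
\dot\xi=D_pH(\tau,\xi,p),\qquad\dot p=-D_xH(\tau,\xi,p).
\end{equation}
In both cases there is a constant $V$ such that $|\dot\xi|\le V$ for all characteristics.

\begin{prop}\label{p:touch}
There is a constant $K$, equal to $1/\theta$ under {\rm A1}, with the following property. If $\xi$ is a characteristic on $[0,t]$ and $0<s<t$, then for all $k\in\R^n$
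\begin{equation}\label{e:touch}
-\frac K{2(t-s)}|k|^2\;\le\;u_s(\xi(s)+k)-u_s(\xi(s))-p(s)\cdot k\;\le\;\frac K{2s}|k|^2 .
\end{equation}
The second inequality holds also for $s=t$. In particular $u_t-\frac K{2t}|x|^2$ is concave.
\end{prop}

\begin{proof}
For an affine $\eta:[s_1,s_2]\to\R^n$, Taylor's formula and $\dot p=D_xL$ give
$$
\int_{s_1}^{s_2}\big(L(\tau,\xi+\eta,\dot\xi+\dot\eta)-L(\tau,\xi,\dot\xi)\big)d\tau
\le\big[p\cdot\eta\big]_{s_1}^{s_2}+\frac\Lambda2\int_{s_1}^{s_2}(|\eta|^2+|\dot\eta|^2)\,d\tau .
$$
Under A1 we can take $\Lambda=1/\theta$ and omit $|\eta|^2$. The choice $\eta=\tau k/s$ on $[0,s]$ gives the upper bound, with $K=\Lambda(1+T^2)$ under A2. For the lower bound take $\eta=(t-\tau)k/(t-s)$ on $[s,t]$ and use
$$
u_s(\xi(s))+\int_s^tL(\tau,\xi,\dot\xi)\,d\tau=u_t(\xi(t))\le u_s(\xi(s)+k)+\int_s^tL(\tau,\xi+\eta,\dot\xi+\dot\eta)\,d\tau .
$$
The last claim holds because every $(t,x)$ is the endpoint of a characteristic.
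\end{proof}

\begin{prop}\label{p:local}
Let $u$ and $H$ be as in Theorem \ref{t:main} and let $(t_0,x_0)\in\Omega$. After a translation in time we have $0<t_0<T$, and near $(t_0,x_0)$ the function $u$ coincides with the solution \eqref{e:value} of a problem satisfying {\rm A1} or {\rm A2}.
\end{prop}

\begin{proof}
Let $u$ be $\Lambda$-Lipschitz on $[t_0-\delta_0,t_0+\delta_0]\times\overline B_{2r}(x_0)\subset\Omega$. On this set the equation involves only the values of $H$ for $|p|\le\Lambda$. Under (H1), choose $\theta$ such that $H-\frac\theta2|p|^2$ is convex on $B_{\Lambda+1}(0)$, extend this function from $\overline B_\Lambda(0)$ to a Lipschitz convex function on $\R^n$, and add $\frac\theta2|p|^2$ back. This gives A1. Under (H2), replace $H$ by
$$
\chi(p)H(t,\pi(x),p)+M\rho(p).
$$
Here $\chi\in C_c^\infty$ equals $1$ on $B_{\Lambda+2}(0)$. The smooth map $\pi:\R^n\to B_{2r}(x_0)$ is the identity on $B_r(x_0)$ and is constant outside a compact set. The function $\rho$ is smooth and convex with bounded Hessian, vanishes on $B_\Lambda(0)$, and satisfies $D^2\rho\ge Id$ outside $B_{\Lambda+1}(0)$. For large $M$ the new Hamiltonian is uniformly convex and satisfies A2.

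In both cases $u$ solves the new equation for $x\in B_r(x_0)$. For $0<\delta<\delta_0$ extend $u_{t_0-\delta}$ from $B_r(x_0)$ to a bounded $\Lambda$-Lipschitz function, and solve the Cauchy problem with this datum on $[t_0-\delta,t_0+\delta_0]$. The Lipschitz constant of the solution is bounded independently of $\delta$. By the finite speed of propagation for Lipschitz viscosity solutions \cite{cl,barles}, it agrees with $u$ where $|x-x_0|<r-C(t-t_0+\delta)$, with $C$ independent of $\delta$. It remains to take $\delta<r/C$.
\end{proof}

\section{Proof of the main Theorem}

\subsection{Preliminary remarks}
If \eqref{e:main} holds for finitely many compact sets, it holds for any compact subset of their union: add the measures, and take the largest $K$ and the smallest $h_0$. By Proposition \ref{p:local}, in proving \eqref{e:main} we may therefore assume that $u$ is given by \eqref{e:value}, that A1 or A2 holds, and that
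$$
Q=[a,b]\times\overline B_r(0),\qquad0<a<b<T .
$$
Let $K$ be as in Proposition \ref{p:touch} and set $\Ba_t:=\overline B_{r+V(T-t)}(0)$. A characteristic that lies in $\Ba_t$ at time $t$ lies in $\Ba_s$ at every earlier time $s$.

\subsection{A monotone Monge-Amp\`ere mass}
For $0<t\le T$ define
$$
\varphi_t(x):=\frac12|x|^2-\frac t{2K}u_t(x),\qquad\mu_t(E):=|\partial\varphi_t(E)| .
$$
By Proposition \ref{p:touch}, $\varphi_t-\frac14|x|^2$ is convex. Let $U_t$ be the set where $u_t$ is differentiable, and consider the Borel sets
$$
P_{t,h}:=\Big\{x\in U_t:\;u_t(x+k)\ge u_t(x)+Du_t(x)\cdot k-\frac K{2h}|k|^2\ \mbox{ for all }k\in\R^n\Big\}.
$$
If $\xi$ is a characteristic on $[0,t]$ with $\xi(t)\in\Ba_t$, and $0<s<t$, then \eqref{e:touch} gives
\begin{equation}\label{e:foot}
\xi(s)\in P_{s,t-s}\cap\Ba_s\qquad\mbox{and}\qquad D\varphi_s(\xi(s))=\xi(s)-\frac s{2K}p(s).
\end{equation}
The theorem rests on two lemmas, which are proved in Section \ref{s:estimates}.

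\begin{lem}\label{l:hessian}
For $0<h\le t\le T$ and every Borel set $E\subset\R^n$,
$$
|D^2_cu_t|(E)+\int_{E\cap\{|\nabla^2u_t|>K/h\}}|\nabla^2u_t|\,dx\;\le\;\frac{2^nK}t\,\mu_t\big(E\cap U_t\setminus P_{t,h}\big).
$$
\end{lem}

\begin{lem}\label{l:transport}
There is $\kappa>0$ such that, for $a\le s<t\le T$,
$$
\mu_t(U_t\cap\Ba_t)\;\le\;e^{\kappa(t-s)}\,\mu_s(P_{s,t-s}\cap\Ba_s).
$$
\end{lem}

\subsection{Proof of Theorem \ref{t:main}}
Set
$$
F(t):=e^{-\kappa t}\mu_t(U_t\cap\Ba_t),\qquad t\in[a,T].
$$
This function is finite and nonnegative. For $a\le t<t+h\le T$, Lemma \ref{l:transport} gives $F(t+h)\le e^{-\kappa t}\mu_t(P_{t,h}\cap\Ba_t)$, that is,
\begin{equation}\label{e:drop}
e^{-\kappa t}\mu_t\big(\Ba_t\cap U_t\setminus P_{t,h}\big)\le F(t)-F(t+h).
\end{equation}
In particular $F$ is nonincreasing. Extend it to $\R$ by the constants $F(a)$ and $F(T)$, and put
$$
\nu:=-2^nKa^{-1}e^{\kappa T}\,DF,\qquad h_0:=\min\{a,T-b\}.
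$$
By \eqref{e:drop} and Lemma \ref{l:hessian}, the left hand side of \eqref{e:main} is at most $\nu([t,t+h])$. Applying this with $h'<h$ and letting $h'\uparrow h$, we obtain \eqref{e:main}.

We now return to a general $\Omega$. It is a countable union of compact sets, so it suffices to prove (i)--(iii) on a fixed $Q$. Letting $h\downarrow0$ in \eqref{e:main} we find $|D^2_cu_t|(Q_t)\le\nu(\{t\})$, which gives (i). Next set
$$
m_t(\lambda):=\int_{Q_t\cap\{|\nabla^2u_t|>\lambda\}}|\nabla^2u_t|\,dx,\qquad\lambda_0:=K/h_0 .
$$
Then $m_t(0)<\infty$, and $m_t(\lambda)\le\nu([t,t+K/\lambda[)$ for $\lambda\ge\lambda_0$. By Fubini's theorem
$$
\int_{Q_t}|\nabla^2u_t|^q\,dx=(q-1)\int_0^\infty\lambda^{q-2}m_t(\lambda)\,d\lambda
\le\lambda_0^{q-1}m_t(0)+K^{q-1}\int|t-\tau|^{1-q}\,d\nu(\tau),
$$
so (ii) follows from \eqref{e:polar}. Chebyshev's inequality gives
\begin{equation}\label{e:cheb}
|Q_t\cap\{|\nabla^2u_t|>\lambda\}|\le\lambda^{-1}\nu([t,t+K/\lambda[)\qquad\mbox{for }\lambda\ge\lambda_0,
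\end{equation}
so (iii) follows from \eqref{e:density}. Integrating \eqref{e:cheb} in $t$ we get
\begin{equation}\label{e:weak}
|\{(t,x)\in Q:|\nabla^2u_t(x)|>\lambda\}|\le K\nu(\R)\lambda^{-2}\qquad\mbox{for }\lambda\ge\lambda_0 .
\end{equation}

It remains to prove (iv). The functions $u_t$ are locally Lipschitz and semiconcave, locally uniformly in $t$. Hence $D_x^2u=D^2u_t\,dt$ is a Radon measure on $\Omega$. The equation holds a.e., and $H$ is locally Lipschitz in $(x,p)$. Comparing difference quotients, we obtain locally
\begin{equation}\label{e:mixed}
|\partial_tD_xu|=|D_x(H(t,x,D_xu))|\le C\big(\Leb^{n+1}+|D^2_xu|\big).
\end{equation}
Thus $D_xu\in BV_{loc}(\Omega)$. By (i) and the slicing theorem, applied in $\R^n$ and in $\R^{n+1}$, the derivatives of $D_xu$ in the directions $x_i$ have no Cantor part. So $|D^2_xu|$ is the sum of $|\nabla^2u_t(x)|\,\Leb^{n+1}$ and of a measure concentrated on the jump set of $D_xu$. Together with \eqref{e:weak} and \eqref{e:mixed}, this proves the claim on $D_xu$. If $H$ is locally Lipschitz in all variables, we have in the same way $|D_{t,x}\partial_tu|\le C(\Leb^{n+1}+|D_{t,x}D_xu|)$, and the claim on $\partial_tu$ follows.\qed

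\subsection{Proof of Corollary \ref{c:stat}}
Regard $u$ as a solution of \eqref{e:HJ} that does not depend on $t$. Each of the sets $S$ and $S^w_2$ is then either empty or all of $\R$. By (i) and (iii) both are empty.\qed

\section{Estimates}\label{s:estimates}

\subsection{Proof of Lemma \ref{l:hessian}}
We first compare the Hessian with a determinant, in the spirit of \cite[Lemma 4.3]{bdr}. A symmetric matrix $A\ge\frac12Id$ satisfies $|Id-A|\le|A|\le2^{n-1}\det A$. Apply this to the Hessians of the mollifications of $\varphi_t$. The Monge-Amp\`ere measure is weakly$^*$ continuous and the total variation is lower semicontinuous, so
\begin{equation}\label{e:dom}
|D^2u_t|=\frac{2K}t\,|Id\,\Leb^n-D^2\varphi_t|\le\frac{2^nK}t\,\mu_t .
\end{equation}
At a.e.\ point of $P_{t,h}$ we have $-\frac KhId\le\nabla^2u_t\le\frac KtId$, and hence $|\nabla^2u_t|\le K/h$. So $\{|\nabla^2u_t|>K/h\}$ is contained in $U_t\setminus P_{t,h}$, up to a Lebesgue null set.

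The Cantor part is concentrated on $U_t\setminus P_{t,h}$ as well. Indeed, if $x\in P_{t,h}$, then
$$
0\le\varphi_t(x+k)-\varphi_t(x)-D\varphi_t(x)\cdot k\le C|k|^2 .
$$
Testing the positive measure $\Delta\varphi_t$ with a cut-off function gives $\Delta\varphi_t(B_\rho(x))\le C\rho^n$ for all $\rho>0$. The singular part of $\Delta\varphi_t$ is concentrated where $\rho^{-n}\Delta\varphi_t(B_\rho(x))\to\infty$, so it vanishes on $P_{t,h}$. Since $|D^2\varphi_t|\le\Delta\varphi_t$, we get $|D^2_cu_t|(P_{t,h})=0$. Also $|D^2_cu_t|(\R^n\setminus U_t)=0$ by Subsection \ref{ss:BV}.

The left hand side in the lemma is therefore at most $|D^2u_t|(E\cap U_t\setminus P_{t,h})$, and \eqref{e:dom} concludes the proof.\qed

\subsection{Proof of Lemma \ref{l:transport} under A2}
Let $\xi,\xi'$ be characteristics on $[0,t]$ that end in $U_t\cap\Ba_t$, with momenta $p,p'$. Put $z(\tau):=\xi(\tau)-\frac\tau{2K}p(\tau)$ and define $z'$ likewise. By Proposition \ref{p:touch}, $z(\tau)\in\partial\varphi_\tau(\xi(\tau))$ for $0<\tau\le t$. From \eqref{e:expand} we get
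$$
|\xi-\xi'|\le2|z-z'|,\qquad|p-p'|\le\frac{6K}a|z-z'|\qquad\mbox{on }[a,t].
$$
By \eqref{e:ham}, $\dot z=D_pH+\frac\tau{2K}D_xH-\frac1{2K}p$, which is a Lipschitz function of $(\xi,p)$. Hence $|\dot z-\dot z'|\le C|z-z'|$ on $[a,t]$, and
$$
|z(t)-z'(t)|\le e^{C(t-s)}|z(s)-z'(s)| .
$$
In view of \eqref{e:foot}, the rule $z(s)\mapsto z(t)$ defines an $e^{C(t-s)}$-Lipschitz map from a subset of $\partial\varphi_s(P_{s,t-s}\cap\Ba_s)$ onto $\partial\varphi_t(U_t\cap\Ba_t)$. The lemma follows with $\kappa=nC$.\qed

\subsection{Proof of Lemma \ref{l:transport} under A1}
Now there is no Hamiltonian flow. We use instead that $z(\tau)$ can be chosen among the characteristics of a second Hamilton-Jacobi equation. Recall that $K=1/\theta$.

\medskip
\emph{Step 1: splitting the Hamiltonian.} Let $\tilde L$ be the Legendre transform of the uniformly convex function $H-\frac\theta4|p|^2$. It is finite, convex and superlinear. The transform of a sum is the infimal convolution of the transforms, so
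\begin{equation}\label{e:infconv}
L(v)=\min_{v'}\big\{\tilde L(v')+\theta^{-1}|v-v'|^2\big\}.
\end{equation}
Set $c_t(y,z):=g(y)+t\tilde L\big(\frac{z-y}t\big)$ and $w_t(z):=\min_yc_t(y,z)$. By \eqref{e:HL} and \eqref{e:infconv},
$$
u_t(x)=\min_z\Big\{w_t(z)+\frac{|x-z|^2}{\theta t}\Big\}.
$$
Let $x\in U_t\cap\Ba_t$. Any minimizing $z$ satisfies $Du_t(x)=2(x-z)/(\theta t)$, and so
$$
z=x-\tfrac{\theta t}2Du_t(x)=D\varphi_t(x).
$$
Let $y$ be any minimum point of $c_t(\cdot,z)$. By \eqref{e:infconv},
$$
u_t(x)=c_t(y,z)+\frac{|x-z|^2}{\theta t}\ge g(y)+tL\Big(\frac{x-y}t\Big).
$$
Hence $\xi(\tau):=y+\frac\tau t(x-y)$ is a characteristic. Its constant momentum is $Du_t(x)$, by the upper bound in \eqref{e:touch} at time $t$. Now \eqref{e:foot} gives
\begin{equation}\label{e:incl}
y+\frac st(z-y)=\xi(s)-\frac{\theta s}2Du_t(x)\in\partial\varphi_s(P_{s,t-s}\cap\Ba_s).
\end{equation}

\medskip
\emph{Step 2: a volume estimate.} For a compact set $Z\subset\R^n$ consider the compact set
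$$
Z_s:=\Big\{y+\frac st(z-y):\;z\in Z,\ y\mbox{ minimizes }c_t(\cdot,z)\Big\}.
$$
We claim that
\begin{equation}\label{e:mcp}
|Z_s|\ge(s/t)^n|Z| .
\end{equation}
This is a nonsmooth counterpart of \cite[Lemma 5.1]{bdr}. We prove it by approximation with finitely many cones, a device used in \cite{bg,caravenna}.

Fix a closed ball that contains all minimum points of $c_t(\cdot,z)$ for $z\in Z$, and a dense sequence $(y_i)$ in it. Given $N$, let $Z^j$ be the set of those $z\in Z$ for which $j$ is the least index minimizing $c_t(y_i,z)$ among $i\le N$. The sets $Z^1,\dots,Z^N$ form a Borel partition of $Z$. For $z\in Z^j$ put $z':=y_j+\frac st(z-y_j)$. By the convexity of $\tilde L$,
$$
c_t(y_i,z)\le c_s(y_i,z')+(t-s)\tilde L\Big(\frac{z-z'}{t-s}\Big),
$$
with equality for $i=j$. Therefore
$$
c_s(y_i,z')-c_s(y_j,z')\ge c_t(y_i,z)-c_t(y_j,z),
$$
and $j$ is also the least index minimizing $c_s(y_i,z')$ among $i\le N$. It follows that the sets $y_j+\frac st(Z^j-y_j)$ are pairwise disjoint. Their union $W_N$ thus has measure $(s/t)^n|Z|$.

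For each $N$ take any pair $(y_j,z)$ with $z\in Z^j$. Every limit point $(y,z)$ of these pairs, as $N\to\infty$, satisfies $c_t(y,z)\le c_t(y_i,z)$ for all $i$, so $y$ minimizes $c_t(\cdot,z)$. Consequently each open neighborhood of $Z_s$ contains $W_N$ for large $N$. This proves \eqref{e:mcp}.

\medskip
\emph{Step 3: conclusion.} Let $Z\subset\partial\varphi_t(U_t\cap\Ba_t)$ be compact. By \eqref{e:incl} and \eqref{e:mcp}, $|Z|\le(t/s)^n\mu_s(P_{s,t-s}\cap\Ba_s)$. Taking the supremum over $Z$, we obtain the lemma with $\kappa=n/a$.\qed

\section{Proof of Theorem \ref{t:converse}}

\subsection{A solution with prescribed measure}
We may assume $m:=\nu(\R)>0$. Let $\Theta:[0,m]\to\,]0,\infty[$ be bounded and nondecreasing with $\Theta_\#\Leb^1=\nu$, and extend it to $\R$ by its values at the endpoints. We will arrange that the characteristic with momentum $p$ lives until the time $\Theta(p)$ and focuses exactly then.

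For each dyadic subinterval $I$ of $[0,m]$, with center $c_I$, set
$$
a_I:=16|I|\big(\Theta(c_I+4|I|)-\Theta(c_I-4|I|)+|I|\big).
$$
The sum of the $a_I$ over the $k$-th generation is $O(2^{-k})$. Hence there is a Lipschitz convex function $\psi$ on $[0,m]$ with $\psi''=\Theta\Leb^1+\sum_Ia_I\delta_{c_I}$. Define
\begin{equation}\label{e:hopf}
\psi_t(p):=\psi(p)-\frac t2p^2,\qquad u(t,x):=\min_{p\in[0,m]}\{px+\psi_t(p)\}.
\end{equation}
The Hopf-Lax formula commutes with infima. Being a minimum of affine solutions, $u$ is therefore a Lipschitz viscosity solution.

Fix $t>0$. The function $v:=\partial_xu_t$ is nonincreasing, and it equals $m$ near $-\infty$ and $0$ near $+\infty$. Its continuity set $U_t$ consists of the $x$ for which the minimizer in \eqref{e:hopf} is unique, and this minimizer is $v(x)$. Let $G$ be the set of $p\in\,]0,m[$ where $\psi'$ is differentiable with derivative $\Theta(p)$. It has full measure in $[0,m]$.

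If $p\in G$ is a minimizer for some $x$, the second order condition gives $\Theta(p)\ge t$. Conversely, let $p\in G$ and $\Theta(p)\ge t$. Take $p'\in[0,m]$ with $d:=|p'-p|>0$. The interval $J$ with endpoints $p,p'$ contains a dyadic interval $I$ with $|I|>d/4$, and then $J\subset[c_I-4|I|,c_I+4|I|]$. Hence
$$
\psi_t(p')-\psi_t(p)-\psi_t'(p)(p'-p)=\int_J|p'-r|\,d\psi_t''(r)\ge-\frac{d^2}2|\Theta(p')-\Theta(p)|+\frac{|I|}2a_I>0 .
$$
So $p$ is the unique minimizer for $x=-\psi_t'(p)$.

Let $Y:\,]0,m[\,\to\R$ be the generalized inverse of $v$, so that $|Dv|=Y_\#\Leb^1$. We have shown that, for a.e.\ $p$, $Y(p)\in U_t$ if and only if $\Theta(p)\ge t$, and that $Y(p)=-\psi_t'(p)$ in this case. For a.e.\ such $p$ we therefore have $Y'(p)=t-\Theta(p)$, and hence
$$
v'(Y(p))=-\frac1{\Theta(p)-t}\in[-\infty,0[\,.
$$
The absolutely continuous part of $Dv$ is its restriction to the points where $v'$ is finite. The Cantor part is its restriction to the continuity points where $v'=-\infty$. We conclude that
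\begin{equation}\label{e:formulas}
\begin{gathered}
|D^2_cu_t|(\R)=\nu(\{t\}),\qquad\int_{\{|\nabla^2u_t|>1/h\}}|\nabla^2u_t|\,dx=\nu(]t,t+h[),\\
\int|\nabla^2u_t|^q\,dx=\int_{]t,\infty[}(\tau-t)^{1-q}\,d\nu(\tau).
\end{gathered}
\end{equation}
This proves \eqref{e:equality}.

\subsection{The exceptional sets}
Since $D^2u_t$ has compact support, local and global integrability coincide. If $\nu$ is the Lebesgue measure on $[1,3]$, then \eqref{e:formulas} gives $[1,2]\subset S_2$. The conditions on $N$ are necessary by Theorem \ref{t:main}. We show that they are sufficient, assuming $N\neq\emptyset$.

If $N$ is countable, take $\nu$ with an atom at each point of $N$.

Put $\alpha:=q-1$ and suppose $\Ha^\alpha(N)=0$. For each $k\ge1$ cover $N$ by open intervals $I_{jk}\subset\,]\frac12,3[$ with $\sum_j|I_{jk}|^\alpha\le4^{-k}$. Place the mass $2^k|I_{jk}|^\alpha$ at the right endpoint of $I_{jk}$, and let $\nu$ be the sum of these masses. Then $\sup_hh^{-\alpha}\nu(]t,t+h[)=\infty$ for all $t\in N$. On the other hand, every $w\in L^{q,\infty}$ satisfies $\int_{\{|w|>1/h\}}|w|\le Ch^\alpha$. Hence $N\subset S^w_q$.

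Finally suppose $\Capa_\alpha(N)=0$, with $\alpha<1$. Let $\mathsf k(s):=s^{-\alpha}$ for $s>0$ and $\mathsf k(s):=0$ for $s\le0$. By \eqref{e:formulas} we need a measure $\nu$ whose one-sided potential
$$
\mathcal V\nu(t):=\int\mathsf k(\tau-t)\,d\nu(\tau)
$$
is infinite on $N$. That one-sided and symmetric kernels have the same polar sets is known from the theory of stable processes \cite{orey}; we include a direct argument.

Given $M>0$, choose an open set $O$ with $N\subset O\subset\,]\frac12,3[$ and $\Capa_\alpha(O)<1/(2M)$. For $\phi\in L^\infty(O)$ the function $\tau\mapsto\int_O\phi(t)\mathsf k(\tau-t)\,dt$ is continuous. Hence the potentials $\mathcal V\lambda$ of the probability measures $\lambda$ on $[\frac12,3]$ form a weakly compact convex subset of $L^1(O)$. Suppose that this set does not meet $\{w:w\ge M\mbox{ a.e.}\}$. The Hahn-Banach theorem then gives $\phi\in L^\infty(O)$ with
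$$
\sup_\lambda\int_O\phi\,\mathcal V\lambda<\inf_{w\ge M}\int_O\phi\,w .
$$
This forces $\phi\ge0$ and $\phi\neq0$, so we may assume $\int_O\phi=1$. The choice $\lambda=\phi\Leb^1$ yields $\frac12I_\alpha(\lambda)<M$, which contradicts the choice of $O$. So there is a probability measure $\lambda_M$ on $[\frac12,3]$ with $\mathcal V\lambda_M\ge M$ a.e.\ in $O$.

Distinguishing the cases $s\ge2r$ and $s<2r$, one checks that
$$
\frac1r\int_0^r\mathsf k(s-\sigma)\,d\sigma\le\frac2{1-\alpha}\,\mathsf k(s)\qquad\mbox{for all }s\in\R,\ r>0 .
$$
Averaging $\mathcal V\lambda_M$ over $[t,t+r]\subset O$, we deduce that $\mathcal V\lambda_M(t)\ge\frac{1-\alpha}2M$ for \emph{every} $t\in O$. The measure $\nu:=\sum_{j\ge1}2^{-j}\lambda_{4^j}$ has the required property.\qed

\section{Proof of Theorem \ref{t:hyp}}

\subsection{Proof of (a)}
For any convex $H$ and Lipschitz datum the solution is given by \eqref{e:HL}, where now $L$ may take the value $+\infty$. Since (C) fails, there are numbers $\eps_k\downarrow0$, unit vectors $e_k$, and bounded sequences $m_k\in\R^n$ and $\delta_k>0$ with
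\begin{equation}\label{e:flat}
H(m_k+\delta_ke_k)+H(m_k-\delta_ke_k)-2H(m_k)\le\eps_k\delta_k^2 .
\end{equation}
A second difference with step $\delta$ is the sum of four second differences with step $\delta/2$. By repeated halving we may thus assume $\delta_k\to0$. Pick $v_k\in\partial H(m_k)$. Along a subsequence, $m_k\to\bar m$ and $v_k\to\bar v\in\partial H(\bar m)$. Replacing $H$ by $H(\bar m+p)-H(\bar m)-\bar v\cdot p$ changes the solutions only by an affine function and a translation with constant speed. So we assume $\bar m=\bar v=0$ and $H\ge H(0)=0$.

The origin is not an interior point of $\partial H(0)$. Otherwise $H(p)\ge c|p|$ with $c>0$. Then $v_k\cdot m_k\ge H(m_k)\ge c|m_k|$ forces $m_k=0$ for large $k$, and this contradicts \eqref{e:flat}. Hence there is a unit vector $e$ with $v\cdot e\le0$ for all $v\in\partial H(0)$.

For $j\ge1$ let $E_j$ be the closed ball with center $-2^{-j}e$ and radius $2^{-j-2}$. Let $E_j'$ be the concentric ball of half the radius, and let $C_j$ be the closure of $\bigcup_{i>j}E_i$. Denote by $z^j\ge0$ the solution with datum $\dist(\cdot,E_j)$. Since $L\ge0$ vanishes only on $\partial H(0)$, the equality $z^j(t,x)=0$ implies $x\in E_j+t\partial H(0)$. Thus $z^j>0$ on $[0,1]\times C_j$. Choose $a_j>0$ such that $z^j\ge2a_j$ on this compact set and $a_{j+1}\le a_j/4$.

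Set $\lambda_k:=\sqrt{\eps_k}\,\delta_k$ and
$$
W_k(t,x):=m_k\cdot x-tH(m_k)+\delta_k\lambda_k\sin\big(e_k\cdot(x-tv_k)/\lambda_k\big).
$$
By \eqref{e:flat} and convexity, $0\le\partial_tW_k+H(D_xW_k)\le\eps_k\delta_k^2$. Let $u^j$ be the solution with datum $W_k(0,\cdot)-a_j+\dist(\cdot,E_j)$, where $k=k(j)$ is chosen below. The comparison principle and the choice $y=x-tv_k$ in \eqref{e:HL} give
$$
-t\eps_k\delta_k^2\le u^j-W_k+a_j\le\dist(x-tv_k,E_j).
$$
Moreover $u^j\to z^j-a_j$ locally uniformly as $k\to\infty$. So for large $k$ and all $t\in[0,1]$,
\begin{gather*}
u^j>0\ \mbox{ on }C_j,\qquad u^j\ge-2a_j\ \mbox{ on }B_1(0),\\
u^j\le-a_j/2\quad\mbox{and}\quad|u^j-W_k+a_j|\le\sqrt{\eps_k}\,\delta_k\lambda_k\ \mbox{ on }E_j' .
\end{gather*}
Taking second differences with increment $\pi\lambda_ke_k$ in the last inequality, we find, for large $k$,
$$
|D^2u^j_t|({\rm int}\,E_j')\ge c(n)\,|E_j|\,\delta_k/\lambda_k=c(n)\,|E_j|\,\eps_k^{-1/2}\ge1 ,
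$$
where the left hand side is $+\infty$ if $D^2u^j_t$ is not a measure. Fix $k=k(j)$ with all these properties. Then $u:=\inf_ju^j$ is a Lipschitz solution, and it coincides with $u^j$ on $[0,1]\times E_j'$. Hence $Du_t$ has infinite variation in $B_1(0)$ for every $t\in\,]0,1[$.\qed

\subsection{Proof of (b)}
The source $f$ will confine the relevant optimal paths, in the $(t,x)$-plane, to a Cantor family of tubes. Along each tube the dependence on $y$ evolves by the one-dimensional quadratic equation, and it develops a Cantor part at one prescribed time. At that time the section of the tube has measure at least $1/3$.

Let $\gamma':=\gamma/(\gamma-1)>m$, $G(p):=|p|^\gamma/\gamma$ and $\ell(v):=|v|^{\gamma'}/\gamma'$. We denote by $\omega$ the finite words in $\{0,1\}$ and by $|\omega|$ their length. Fix a Cantor set of positive measure
$$
\Ti=\bigcap_k\bigcup_{|\omega|=k}I_\omega,\qquad I_\emptyset=[1,2].
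$$
Here $I_{\omega0}$ and $I_{\omega1}$ are the left and right closed intervals that remain after removing an open middle interval $W_\omega$ from $I_\omega$. For $t\in\Ti$ let $\omega_k(t)$ be the word of length $k$ with $t\in I_{\omega_k(t)}$.

\medskip
\emph{Step 1: a velocity field.} Let
$$
\sigma(\zeta):={\rm sign}(\zeta)\exp\Big(-\frac1{\zeta^2(1-\zeta^2)}\Big)\quad\mbox{for }0<|\zeta|<1,\qquad\sigma(\zeta):=0\quad\mbox{otherwise}.
$$
We define recursively sets $E_\omega\subset\R$, each a finite union of compact intervals, and smooth functions $b_\omega(t,x)$ supported in $W_\omega\times E_\omega$. Start from $E_\emptyset:=[0,1]$.

Given $E_\omega$, put $\eta:=4^{-|\omega|-1}$. Let $\beta\in C_c^\infty(W_\omega)$ be a positive multiple of the composition of $\max\{\sigma,0\}$ with an affine map. All positive powers of $\beta$ are smooth. We choose the multiple so that the flow of $\dot\zeta=\beta(t)\sigma(\zeta)$ across $W_\omega$ carries $\eta$ to $1-2\eta$. Divide $E_\omega$ into finitely many nonoverlapping intervals $[x_j-r_j,x_j+r_j]$ with $r_j\le r$, where $r$ is chosen below, and set
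\begin{gather*}
b_\omega(t,x):=\beta(t)\sum_jr_j\,\sigma\Big(\frac{x-x_j}{r_j}\Big),\\
E_{\omega0}:=\bigcup_j\{2\eta r_j\le|x-x_j|\le r_j\},\qquad E_{\omega1}:=\bigcup_j\{|x-x_j|\le(1-2\eta)r_j\}.
\end{gather*}
Both sets have measure $(1-2\eta)|E_\omega|$. The flow of $b_\omega$ preserves $E_\omega$, and by the choice of $\beta$,
\begin{equation}\label{e:separate}
\mbox{no trajectory of $b_\omega$ meets both $I_{\omega0}\times E_{\omega0}$ and $I_{\omega1}\times E_{\omega1}$.}
\end{equation}
Next define
$$
\psi_\omega(t,x):=\int_{-\infty}^x\ell'(b_\omega(t,x'))\,dx',\qquad f_\omega:=\partial_t\psi_\omega+G(\partial_x\psi_\omega)=\partial_t\psi_\omega+\frac1\gamma|b_\omega|^{\gamma'}.
$$
The functions $\ell'(\sigma)$ and $|\sigma|^{\gamma'}$ are smooth, and the first is odd. So each of $\psi_\omega$ and $f_\omega$ has the form $\sum_jr_j^{\gamma'}\Psi(t,(x-x_j)/r_j)$, where $\Psi$ is smooth, supported in $W_\omega\times[-1,1]$ and independent of the subdivision. Their $C^m$ norms are thus $O(r^{\gamma'-m})$. This is where $\gamma<2$ is used. We fix $r$ so small that
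$$
\|b_\omega\|_\infty+\|\psi_\omega\|_{C^m}+\|f_\omega\|_{C^m}\le4^{-|\omega|}.
$$
Then $b:=\sum_\omega b_\omega$ is continuous, while $\psi:=\sum_\omega\psi_\omega$ and $\sum_\omega f_\omega$ belong to $C^m_c(\R^2)$. The intervals $W_\omega$ are pairwise disjoint, and therefore
\begin{equation}\label{e:psi}
\partial_x\psi=\ell'(b),\qquad\sum_\omega f_\omega=\partial_t\psi+G(\partial_x\psi),\qquad\psi(t,\cdot)=0\ \mbox{ for }t\in\Ti\cup\{0\}.
\end{equation}

\medskip
\emph{Step 2: the tubes.} Let $b^\omega$ be the sum of the $b_{\omega'}$ over the proper initial segments $\omega'$ of $\omega$. This field is smooth and vanishes for $t\in I_\omega$. Let $\Sigma_\omega\subset[0,2]\times\R$ be the union of the graphs of the trajectories of $b^\omega$ that meet $I_\omega\times E_\omega$. It is a compact set containing $I_\omega\times E_\omega$, and hence the support of $b_\omega$.

We have $b^{\omega0}=b^{\omega1}=b^\omega+b_\omega$. This field equals $b_\omega$ for $t\in I_\omega$ and $b^\omega$ for $t\notin I_\omega$. So $\Sigma_{\omega0}$ and $\Sigma_{\omega1}$ are contained in $\Sigma_\omega$, and they are disjoint by \eqref{e:separate}. By induction, tubes indexed by different words of the same length are disjoint. Put
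$$
\Sigma:=\bigcap_k\bigcup_{|\omega|=k}\Sigma_\omega,\qquad\Sigma(t):=\bigcap_k\Sigma_{\omega_k(t)},\qquad E(t):=\bigcap_kE_{\omega_k(t)}\qquad(t\in\Ti).
$$
Then
\begin{equation}\label{e:third}
|E(t)|=\prod_{k\ge0}(1-2\cdot4^{-k-1})\ge\frac13 .
\end{equation}
Let $t\in\Ti$ and $x\in E(t)$. The trajectory of $b^{\omega_k(t)}$ through $(t,x)$ lies in $\Sigma_{\omega_k(t)}$. By the Arzel\`a-Ascoli theorem, a subsequence of these trajectories converges to a trajectory $\bar\xi$ of $\sum_kb_{\omega_k(t)}$ with graph in $\Sigma(t)$. All the other $b_\omega$ vanish on $\Sigma(t)$. Hence
\begin{equation}\label{e:curve}
\bar\xi(t)=x,\qquad\dot{\bar\xi}(\tau)=b(\tau,\bar\xi(\tau))\quad\mbox{and}\quad(\tau,\bar\xi(\tau))\in\Sigma(t)\quad\mbox{for }\tau\in[0,t].
\end{equation}

\medskip
\emph{Step 3: the source.} Take a smooth function $f_*\ge0$ on $\R^2$ that vanishes exactly on $\Sigma$ and equals $1$ outside a compact set. Define $f:=f_*+\sum_\omega f_\omega$ and
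$$
e(\tau,x,v):=\ell(v)+G(\partial_x\psi(\tau,x))-v\,\partial_x\psi(\tau,x)+f_*(\tau,x).
$$
Young's inequality gives $e\ge f_*$. By \eqref{e:psi}, for $t\in\Ti$ and every absolutely continuous curve $\xi$,
\begin{equation}\label{e:excess}
\int_0^t\big(\ell(\dot\xi)+f(\tau,\xi)\big)\,d\tau=\int_0^te(\tau,\xi,\dot\xi)\,d\tau ,
\end{equation}
and this quantity is zero for the curve in \eqref{e:curve}.

For $\omega\ne\emptyset$ choose $\chi_\omega\in C_c^\infty(\R^2)$ equal to $1$ near $\Sigma_\omega$ and to $0$ near the other tubes of the same generation. The support of $D\chi_\omega$ is compact and does not meet $\Sigma$. On it, $e$ has a positive lower bound and is superlinear in $v$. So there is a constant $C_\omega\ge\|\chi_\omega\|_{C^1}$ with
\begin{equation}\label{e:wall}
|\partial_\tau\chi_\omega+v\,\partial_x\chi_\omega|\le C_\omega\,e(\tau,x,v)\qquad\mbox{for all }(\tau,x,v).
\end{equation}

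\medskip
\emph{Step 4: the initial datum.} Let $T_\omega:=\max I_\omega+|I_\omega|$. Then $T_\emptyset=3$, $T_{\omega i}<T_\omega$ for $i=0,1$, and $T_{\omega_k(t)}\to t$ for $t\in\Ti$. We define finite unions of compact intervals $A_\omega$ with $|A_\omega|=T_\omega$, and functions $g_\omega\in C^{1,1}(\R)$ by
$$
g_\omega''=-T_\omega^{-1}\mathbf 1_{A_\omega},\qquad g_\omega=0\ \mbox{ on }]-\infty,0].
$$
Start from $A_\emptyset:=[0,3]$. To obtain $A_{\omega i}$, divide $A_\omega$ into intervals of length at most $\rho$ and shrink each of them about its center by the factor $T_{\omega i}/T_\omega$. Set $d_{\omega i}:=g_{\omega i}-g_\omega$. On each interval of the subdivision, $d_{\omega i}''$ has zero integral and zero first moment. Hence $d_{\omega i}$ and $d_{\omega i}'$ vanish outside the interiors of these intervals, and $\|d_{\omega i}\|_{C^1}=O(\rho)$. We fix $\rho\le2^{-|\omega|}$ so small that $C_{\omega i}\|d_{\omega i}\|_{C^1}\le4^{-|\omega|-1}$. Then
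\begin{equation}\label{e:sum}
\sum_{\omega\ne\emptyset}C_\omega\|d_\omega\|_{C^1}\le1 ,
\end{equation}
and the function
$$
\Gamma(\tau,x,y):=g_\emptyset(y)+\sum_{\omega\ne\emptyset}\chi_\omega(\tau,x)\,d_\omega(y)
$$
is Lipschitz. For $(\tau,x)\in\Sigma(t)$ we have $\Gamma(\tau,x,\cdot)=g^t:=\lim_kg_{\omega_k(t)}$. Note that
\begin{equation}\label{e:gt}
(g^t)''=-t^{-1}\mathbf 1_{A(t)},\qquad A(t):=\bigcap_kA_{\omega_k(t)} .
\end{equation}
The set $A(t)$ is compact and has measure $t$. Its interior is empty, because the components of $A_{\omega i}$ have length at most $2^{-|\omega|}$.

\medskip
\emph{Step 5: the solution.} The Lipschitz viscosity solution of \eqref{e:counter} with datum $\Gamma(0,\cdot,\cdot)$ is
$$
u(t,x,y)=\min_{\xi(t)=x,\ y'\in\R}\Big\{\Gamma(0,\xi(0),y')+\frac{(y-y')^2}{2t}+\int_0^t\big(\ell(\dot\xi)+f(\tau,\xi)\big)d\tau\Big\}.
$$
The Lagrangian is of class $C^2$ and the minimizers have bounded speed. The proof of the upper bound in Proposition \ref{p:touch}, for small increments, shows that $u_t$ is semiconcave, locally uniformly in $t>0$. As in \eqref{e:mixed}, the spatial gradient of $u$ is then in $BV_{loc}(]0,3[\times\R^2)$.

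Let $t\in\Ti$ and $x\in E(t)$. By \eqref{e:wall} and \eqref{e:sum}, every curve with $\xi(t)=x$ satisfies
$$
\Gamma(0,\xi(0),y')+\int_0^te(\tau,\xi,\dot\xi)\,d\tau\ge\Gamma(t,x,y')=g^t(y'),
$$
and equality holds for the curve in \eqref{e:curve}. By \eqref{e:excess} we conclude that
$$
u(t,x,y)=\min_{y'}\Big\{g^t(y')+\frac{(y-y')^2}{2t}\Big\}.
$$
By \eqref{e:gt}, the map $Y(y'):=y'+t(g^t)'(y')$ has derivative $\mathbf 1_{\R\setminus A(t)}$. So it is a homeomorphism of $\R$, and $|Y(A(t))|=0$. The minimum above is attained only at $y'=Y^{-1}(y)$, whence
$$
\partial_yu(t,x,\cdot)=(g^t)'\circ Y^{-1}.
$$
This function is continuous, decreases from $0$ to $-1$, and is locally constant outside the compact null set $Y(A(t))$. Its derivative is therefore a purely Cantor measure of total variation $1$. The slicing theorem and \eqref{e:third} give
$$
|D^2_cu_t|([0,1]\times\R)\ge\frac13\qquad\mbox{for every }t\in\Ti .
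$$
Since $|\Ti|>0$, the slicing theorem in $\R^3$ also shows that $\partial_yu\notin SBV_{loc}(]0,3[\times\R^2)$.\qed

\end{document}
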